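\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{slashed}
\newcommand{\notp}{{\slashed{p}}}
\newcommand{\notk}{{\slashed{k}}}
\newcommand{\notq}{{\slashed{q}}}
\newcommand{\notP}{{\slashed{\Pi}}}

\begin{document}

\title{\bf A Geometric-Mean Mass Counterterm and the Limits of
Fermion-Mixing Renormalization from Self-Energies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We present a one-loop fermion mass counterterm obtained by evaluating the
invariant self-energy functions at $p^2=\pm m_im_j$.
It is hermitian, flavor democratic, and gauge independent in a class of
theories that contains the Standard Model, its scalar extensions,
triplet models of Majorana neutrinos, and models with unmixed right-handed
currents.
We classify the spectrum-independent linear formulas of this kind.
Ours is the only one when left- and right-handed currents both contribute,
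and none exists when they interfere.
We also show that every such prescription becomes gauge dependent in the
Standard Model at $\mathcal{O}(\alpha\alpha_s)$, and we construct a different
self-energy formula for the quark-mixing counterterm that is gauge independent
at that order.
\end{abstract}

\newpage

Kniehl and Sirlin \cite{KS} have shown that the Cabibbo-Kobayashi-Maskawa (CKM)
matrix of the Standard Model (SM) can be renormalized at one loop by a mass
counterterm written directly in terms of the quark self-energy functions.
Their formula avoids the gauge dependence \cite{GGM} of the original on-shell
prescription \cite{DS}, as well as the channel-by-channel choices of their
earlier scheme \cite{KS0}.
It relies on a gauge-independent combination found in Ref.~\cite{EMT} and on a
relation between the two scalar functions, both established for the SM at one
loop.

To our knowledge, no formula of this type is available for more general gauge
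couplings or at higher orders.
The treatment of Majorana neutrinos in Ref.~\cite{AKS} separates the diagrams
explicitly and singles out the channels with $i<j$.
The model-independent scheme of Ref.~\cite{Dr}, which is also formulated beyond
one loop, requires one to extract the coefficient of $m_i^2-m_j^2$ from the
evaluated expressions.
It is remarked there that gauge-independent combinations of self-energies do
not seem to exist in general.
Other schemes refer to a particular gauge or to minimal subtraction
\cite{Yam,Pil}, or use vertex amplitudes \cite{DKR}.
Ref.~\cite{GGM} cautions that its one-loop gauge cancellation may fail at two
loops, and a recent two-loop renormalization of the electroweak sector
\cite{EW2} sets the CKM matrix to unity.

In this paper we give a self-energy formula with a wider range of validity and
determine how far such formulas can go, first in the space of theories and then
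in the loop expansion.

We consider a renormalizable, spontaneously broken gauge theory with Dirac or
Majorana fermions in the $R_\xi$ gauges.
We assume that the fermion mass matrices are free parameters and that the
physical scalars are massive.
Tadpole diagrams are included in the self-energy.
The inverse propagator is $\notp-m-\Sigma+\delta m$, with $m$ real and
diagonal, and
\begin{equation}
\Sigma_{ij}=\notp a_-\Sigma^L_{ij}(s)+\notp a_+\Sigma^R_{ij}(s)
+a_-A^L_{ij}(s)+a_+A^R_{ij}(s),
\label{eq:sig}
\end{equation}
where $s=p^2$ and $a_\pm=(1\pm\gamma_5)/2$.
We identify $\Sigma_{ij}$ with the row $(\Sigma^L,\Sigma^R,A^L,A^R)$ and
introduce
\begin{align}
F^S_{ij}(s)&=\frac{m_i+m_j}{4}\left(\Sigma^R_{ij}+\Sigma^L_{ij}\right)
+\frac12\left(A^R_{ij}+A^L_{ij}\right),\nonumber\\
F^P_{ij}(s)&=\frac{m_i-m_j}{4}\left(\Sigma^R_{ij}-\Sigma^L_{ij}\right)
+\frac12\left(A^R_{ij}-A^L_{ij}\right).
\label{eq:F}
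\end{align}
The proposed counterterm is
\begin{equation}
\delta m_{ij}=F^S_{ij}(m_im_j)+\gamma_5F^P_{ij}(-m_im_j),
\label{eq:dm}
\end{equation}
where only the dispersive part is kept if $m_im_j$ lies above a threshold.
We write $\delta m=\delta m^S+\gamma_5\delta m^P
=a_+\delta m^{(+)}+a_-\delta m^{(-)}$.
In this notation the prescription of Ref.~\cite{KS} is the dispersive part of
\begin{equation}
\delta m^{(+)}_{ij}=(F^S_{ij}+F^P_{ij})(m_i^2),\qquad
\delta m^{(-)}_{ij}=(F^S_{ij}-F^P_{ij})(m_j^2).
\label{eq:KS}
\end{equation}
An intermediate momentum, $s=(m_i^2+m_j^2)/2$, has been used for scalar mixing
to achieve scale independence \cite{EN}, but it does not by itself remove the
gauge dependence \cite{EY}.

Let the vector-boson mass eigenstates couple to
$\bar\psi\gamma^\mu T^a\psi$, with $T^a=T^a_La_-+T^a_Ra_+$.
For $\chi,\chi'=L,R$ we define
\begin{equation}
X^{\chi\chi'}_{ij}=\sum_{a,l}(T^a_\chi)_{il}(T^a_{\chi'})_{lj},
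\end{equation}
where $a$ runs over a multiplet with common mass $M\ne0$ and gauge parameter
$\xi$, and $l$ over the fermions of a given mass $m_l$.
We call the theory {\it chirally separated} if $m_lX^{LR}$ is real and diagonal
for every such multiplet and mass.
Since $X^{RL}=X^{LR\dagger}$, we then have $m_lX^{RL}=m_lX^{LR}$.
The condition holds if the neutral currents are flavor diagonal and each
charged boson couples to a given fermion through one chirality only.
Examples are:
\begin{itemize}
\item the SM with any scalar sector and any Yukawa couplings;
\item three Majorana neutrinos with masses from a Higgs triplet, where the
$W^+\ell^-$ loop gives $X^{LL}$ and the $W^-\ell^+$ loop gives $X^{RR}$;
\item left-right models without $W_L$--$W_R$ mixing, such as that of
Ref.~\cite{Ma}.
\end{itemize}

In a chirally separated theory, Eq.~(\ref{eq:dm}) has the following properties:
\begin{enumerate}
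\item It is gauge independent.
\item It obeys the hermiticity constraint
$\delta m^{(-)}=\delta m^{(+)\dagger}$.
For Majorana fermions, $\delta m^{(\pm)}$ are also symmetric.
\item It differs from the $\overline{\rm MS}$ counterterm by a finite matrix,
and $\delta m^S_{ii}$ is the usual on-shell counterterm.
\item The external-leg corrections have no pole at $m_i=m_j$ if the common mass
lies below the thresholds of $\Sigma_{ij}$.
If $F^S_{ij}$ has an absorptive part there, no hermitian counterterm can remove
the pole.
\end{enumerate}

To prove the first property, we need the $\xi$ dependence of $\Sigma$ at
arbitrary $s$.
The calculation follows the method of Weinberg \cite{Wei}.
For each massive vector boson, $\xi$ enters through $x=\xi M^2$ in three
places: the term $-ik_\mu k_\nu/[M^2(k^2-x)]$ of its propagator, the exchange
of its Goldstone boson $G$, and the tadpoles.

Let $t$ be the real antisymmetric generator acting on the scalars, $v$ their
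vacuum value, and $\bar T=T_La_++T_Ra_-$.
Along the gauge orbit $e^{\theta t}v$, the mass matrix is
$e^{i\theta\bar T}me^{-i\theta T}$.
Its first two derivatives at $\theta=0$ are
\begin{equation}
m'=iy,\qquad y=\bar Tm-mT,\qquad m''=2\bar TmT-\bar T^2m-mT^2,
\end{equation}
and the Goldstone coupling is $m'/M$.

The longitudinal-vector and ghost tadpoles cancel.
They couple to a scalar fluctuation $\eta$ through the same factor
$\xi\,(tv)\cdot(t\eta)$, with opposite signs.
For the Goldstone tadpole, we differentiate the stationarity condition
$U_\alpha(e^{\theta t}v)=0$ of the potential $U$ twice and obtain
\begin{equation}
U_{\alpha\beta\gamma}(tv)_\beta(tv)_\gamma=-U_{\alpha\beta}(t^2v)_\beta.
\end{equation}
This tadpole therefore shifts $v$ by $t^2v\,\langle G^2\rangle/(2M^2)$ and $m$
by $m''\langle G^2\rangle/(2M^2)$.
No tadpole is attached through a Goldstone propagator.
Indeed, $t^2v$ is orthogonal to the Goldstone directions by the antisymmetry of
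the structure constants, and the other tadpoles are gradients of
gauge-invariant mass eigenvalues.

With $S(q)=(\notq-m)^{-1}$ and, in $n$ dimensions,
\begin{equation}
\int_xf\equiv\frac{16\pi^2}{i}\mu^{4-n}\int\frac{d^nk}{(2\pi)^n}\,
\frac{f}{k^2-x},
\end{equation}
the three contributions add up to
\begin{equation}
16\pi^2M^2\,\Sigma^{(x)}=\int_x\left[\notk T\,S(p-k)\,\notk T
+y\,S(p-k)\,y-\frac{m''}{2}\right].
\end{equation}
Inserting $\notk=(\notp-m)-S^{-1}(p-k)$ at both vertices, we find
\begin{equation}
16\pi^2M^2\,\Sigma^{(x)}=\bar T(\notp-m)K(\notp-m)T+yKy
-\frac{\mathcal A}{2}\left[\bar T^2(\notp-m)+(\notp-m)T^2\right].
\label{eq:master}
\end{equation}
Here $\mathcal A=\int_x1$ and $K=\int_xS(p-k)$.
For the internal fermion $l$, $K=\notp\,b_1+m_lb_0$, where, up to constants,
\begin{equation}
b_r(s)=-\int_0^1dz\,(1-z)^r
\ln\left[zm_l^2+(1-z)x-z(1-z)s-i\varepsilon\right].
\label{eq:b}
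\end{equation}
Multiplying out the chiral projectors gives, for each multiplet and each $m_l$,
\begin{align}
16\pi^2M^2\,\Sigma^{(x)}_{ij}
={}&\sum_{\chi}X^{\chi\chi}_{ij}
\left[b_1u_{\chi\chi}+\left(m_l^2b_0+\tfrac12\mathcal A\right)
w_{\chi\chi}\right]\nonumber\\
&+\sum_{\chi\ne\chi'}m_lX^{\chi\chi'}_{ij}
\left[b_1u_{\chi\chi'}+b_0w_{\chi\chi'}\right],
\label{eq:var}
\end{align}
with
\begin{equation}
\begin{aligned}
u_{LL}&=(s,\,-m_im_j,\,0,\,0),&w_{LL}&=(-2,\,0,\,m_i,\,m_j),\\
u_{RR}&=(-m_im_j,\,s,\,0,\,0),&w_{RR}&=(0,\,-2,\,m_j,\,m_i),\\
u_{LR}&=(m_j,\,m_i,\,0,\,-2s),&w_{LR}&=(0,\,0,\,-m_im_j,\,s),\\
u_{RL}&=(m_i,\,m_j,\,-2s,\,0),&w_{RL}&=(0,\,0,\,s,\,-m_im_j).
\end{aligned}
\label{eq:uw}
\end{equation}
As a check, the $LL$ term reproduces the $\xi_W$-dependent part of Eq.~(30) in
the second paper of Ref.~\cite{KS0}.

Both $F^S$ and $F^P$ vanish on $w_{LL}$ and $w_{RR}$.
On $u_{LL}$ and $u_{RR}$ they are
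\begin{equation}
F^S=\frac{m_i+m_j}{4}(s-m_im_j),\qquad
F^P=\mp\frac{m_i-m_j}{4}(s+m_im_j),
\label{eq:zeros}
\end{equation}
with the upper sign for $LL$.
The two arguments in Eq.~(\ref{eq:dm}) are the zeros of these expressions.
At the same points the contributions of $w_{LR}$ and $w_{RL}$ vanish.
Thus, in an arbitrary theory, all the $x$ dependence of Eq.~(\ref{eq:dm}) is
contained in
\begin{align}
\delta m^{(x)}_{ij}=\sum\frac{m_l}{64\pi^2M^2}
\Big[&(m_i-m_j)^2\left(X^{LR}_{ij}+X^{RL}_{ij}\right)b_1(m_im_j)\nonumber\\
&+\gamma_5(m_i+m_j)^2\left(X^{LR}_{ij}-X^{RL}_{ij}\right)b_1(-m_im_j)\Big].
\label{eq:left}
\end{align}
In a chirally separated theory each term is zero, for $i\ne j$ and for $i=j$.
The cancellation uses no property of $b_0$ and $b_1$, so it holds for the
dispersive parts separately.
Massless vector bosons contribute only to the diagonal elements of $F^S$, where
they give the familiar gauge-independent on-shell self-mass.
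This proves property 1.

The prescription (\ref{eq:KS}), which was proposed for the SM, is also free of
$x$ in the $LL$ case.
In the $RR$ case, however, its $\delta m^{(+)}_{ij}$ contains
\begin{equation}
\frac{m_i(m_i^2-m_j^2)}{32\pi^2M^2}\sum_lX^{RR}_{ij}\,b_1(m_i^2).
\end{equation}
It is therefore gauge dependent for Majorana neutrinos and for right-handed
charged currents.

Property 2 follows because the dispersive parts of $\Sigma^{L,R}$ are hermitian
and satisfy $A^L=A^{R\dagger}$, while the arguments $\pm m_im_j$ are symmetric
in $i$ and $j$.
Hence $\delta m^S$ is hermitian and $\delta m^P$ antihermitian.
For Majorana fermions, $\Sigma^L_{ij}=\Sigma^R_{ji}$ and $A^{L,R}$ are
symmetric, so that $F^S$ and $F^P$ are symmetric.

For property 3, note that the divergent part of $\Sigma_{ij}$ does not depend
on $s$.
For a constant row,
\begin{equation}
\Sigma_{ij}-(F^S_{ij}+\gamma_5F^P_{ij})
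=-\tfrac12\left(\Sigma^L_{ij}w_{LL}+\Sigma^R_{ij}w_{RR}\right).
\end{equation}
The right-hand side is a hermitian field renormalization, as in the
$\overline{\rm MS}$ scheme.
The statement about $\delta m^S_{ii}=F^S_{ii}(m_i^2)$ is evident from
Eq.~(\ref{eq:F}).

For property 4, we use
$\bar u_i(\notp-m_j)^{-1}=\bar u_i/(m_i-m_j)$ and
$\bar u_i\gamma_5(\notp-m_j)^{-1}=-\bar u_i\gamma_5/(m_i+m_j)$.
If $F^S_{ij}(m_im_j)$ has no absorptive part, the correction to an outgoing leg
is
\begin{align}
\bar u_i(\Sigma_{ij}-\delta m_{ij})\frac{1}{\notp-m_j}
=\bar u_i\Big\{&\tfrac12\left[a_+\Sigma^L_{ij}(m_i^2)
+a_-\Sigma^R_{ij}(m_i^2)\right]+m_iF^S_{ij}[m_i^2,m_im_j]\nonumber\\
&-\gamma_5m_iF^P_{ij}[m_i^2,-m_im_j]\Big\},
\end{align}
where $F[s,s']=[F(s)-F(s')]/(s-s')$.
As $m_j\to m_i$, the first divided difference tends to a derivative, the one
that appears in the diagonal wave-function renormalization.
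Incoming legs are treated in the same way.
For a general counterterm, the absence of a pole in both channels requires
$\delta m^S_{ij}=F^S_{ij}(m_i^2)$ and $\delta m^S_{ji}=F^S_{ji}(m_i^2)$ at
$m_i=m_j$.
If there is an absorptive part, these conditions contradict hermiticity.

The mixing counterterm is obtained as in Ref.~\cite{KS0}.
The bare mass matrix $m-\delta m$ is diagonalized by
$\psi_{L,R}\to\exp(h^{L,R})\psi_{L,R}$, with antihermitian matrices
\begin{equation}
h^{L,R}_{ij}=\frac{\delta m^S_{ij}}{m_i-m_j}\mp\frac{\delta m^P_{ij}}{m_i+m_j}
\qquad(i\ne j).
\label{eq:h}
\end{equation}
The bare CKM matrix $\exp(-h^L_u)V\exp(h^L_d)$ is unitary, and
\begin{equation}
\delta V=Vh^L_d-h^L_uV
\label{eq:dV}
\end{equation}
is gauge independent.
Lepton and right-handed mixing matrices are treated likewise.

In the SM, the off-diagonal functions have the form $\Sigma^R=m_im_jf$,
$A^L=m_iA$, $A^R=m_jA$, where $\Sigma^L$, $f$, and $A$ do not depend on the
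external masses.
With $c=(\Sigma^L+sf+2A)/2$, Eq.~(\ref{eq:dm}) becomes
\begin{equation}
\delta m_{ij}=\frac{m_i+m_j}{2}\,c_{ij}(m_im_j)
-\gamma_5\frac{m_i-m_j}{2}\,c_{ij}(-m_im_j).
\end{equation}
For up-type quarks, the results of Ref.~\cite{KS} give
\begin{equation}
c_{ij}(s)=\frac{g^2}{32\pi^2}\sum_lV_{il}V^\dagger_{lj}
\left[\left(1+\frac{s}{2m_W^2}\right)(I-J)
-\frac{m_l^2}{2m_W^2}(3\Delta+I+J)\right],
\end{equation}
where $\Delta=1/(n-4)+[\gamma_E-\ln(4\pi)]/2+\ln(m_W/\mu)$ and
\begin{equation}
\{I;J\}=\int_0^1dz\,\{1;z\}\ln\frac{zm_l^2+(1-z)m_W^2-z(1-z)s}{m_W^2}.
\end{equation}
Since $m_tm_c<m_W^2$, all off-diagonal counterterms are evaluated below
threshold.
In contrast to Eq.~(\ref{eq:KS}), no absorptive part has to be removed from
them, even in the top-quark channels.

We next ask which other formulas are possible.
Fix two positive masses $m_i\ne m_j$.
By a {\it combination} $\ell$ we mean a finite linear combination of the four
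functions in Eq.~(\ref{eq:sig}) and their derivatives, with coefficients and
evaluation points that depend only on $m_i$ and $m_j$.
We call $\ell$ gauge independent for the coupling type $\chi\chi'$ if its value
on the corresponding term of Eq.~(\ref{eq:var}) is independent of $x$ for all
$m_l$.
A remainder that does not depend on $m_l$ is tolerated, since it might cancel
by unitarity.

A {\it rule} is a pair of combinations $\delta m^{(\pm)}$ that reduces to
$F^S\pm F^P$ when the four functions are constant.
This normalization means that the rule returns a constant mass insertion and
ignores a hermitian field renormalization.
Equations~(\ref{eq:dm}) and (\ref{eq:KS}) are both rules.
The classification is as follows:
\begin{enumerate}
\item[(a)] For type $LL$, the gauge-independent combinations are exactly those
formed from
\begin{equation}
C=m_im_j\Sigma^L+s\Sigma^R+m_jA^L+m_iA^R,\qquad D=m_jA^L-m_iA^R.
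\label{eq:CD}
\end{equation}
These are the two quantities used in Ref.~\cite{KS}.
\item[(b)] For types $LL$ and $RR$ together, they are exactly the linear
combinations of $F^S(m_im_j)$ and $F^P(-m_im_j)$.
Hence Eq.~(\ref{eq:dm}) is the only gauge-independent rule.
\item[(c)] For type $LR$ or $RL$, there is no gauge-independent rule.
If $LL$ and $RR$ are present as well, the only gauge-independent combination is
zero.
\end{enumerate}

We first show that $\ell$ is gauge independent for a given type if and only if
\begin{equation}
U_N\equiv\ell[s^Nu]=0,\qquad W_N\equiv\ell[s^Nw]=0\qquad(N=0,1,\dots),
\label{eq:mom}
\end{equation}
where $u$ and $w$ are the rows of that type in Eq.~(\ref{eq:uw}).
Because $\ell$ involves finitely many Taylor coefficients, polynomial
interpolation turns Eq.~(\ref{eq:mom}) into $\ell[fu]=\ell[fw]=0$ for all
smooth $f(s)$.
This proves sufficiency.

For necessity, take $x$ and $m_l^2$ large and expand Eq.~(\ref{eq:b}):
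\begin{equation}
-\partial_xb_r=\sum_Ns^Nf_{Nr},\qquad
f_{Nr}=\int_0^1dz\,\frac{z^N(1-z)^{N+r+1}}{[zm_l^2+(1-z)x]^{N+1}}.
\end{equation}
Terms of different degree of homogeneity in $(x,m_l^2)$ must satisfy the
condition separately.
For types $LL$ and $RR$, these terms are
\begin{equation}
W_0\,m_l^2f_{00}\qquad\text{and}\qquad
U_Nf_{N1}+W_{N+1}\,m_l^2f_{N+1,0},
\end{equation}
and each must be independent of $m_l$.
The first is so only if $W_0=0$.
The second tends to zero as $m_l\to\infty$, so it vanishes identically.
The limit $m_l\to0$ then gives $U_N=0$, and $W_{N+1}=0$ follows.

For types $LR$ and $RL$, the terms are $m_l(U_Nf_{N1}+W_Nf_{N0})$.
They vanish at $m_l=0$ and hence identically.
The ratio $f_{N1}/f_{N0}$ equals $1/(N+2)$ at $m_l=0$ and $(N+2)/(2N+3)$ at
$m_l^2=x$.
These values differ, so $U_N=W_N=0$.

To obtain (a), note that $u_{LL}$, $w_{LL}$, $(0,0,1,0)$, and $(0,0,0,1)$ form
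a basis with the constant determinant $-2m_im_j$.
The functions $C$ and $D$ vanish on the first two rows, and they determine the
coefficients of the last two through a constant invertible matrix.

For (b), use the constant basis $e_\pm=(\pm1,1,0,0)$, $w_{RR}\pm w_{LL}$.
The coefficients of $e_+$ and $e_-$ in $\Sigma_{ij}$ are $2F^S/(m_i+m_j)$ and
$2F^P/(m_i-m_j)$.
Since
\begin{equation}
u_{RR}\pm u_{LL}=(s\mp m_im_j)\,e_\pm,
\end{equation}
Eq.~(\ref{eq:mom}) says that $\ell$ depends only on the values of these
coefficients at $s=\pm m_im_j$, respectively.
The normalization then fixes the rule.

For (c), Eq.~(\ref{eq:mom}) requires a rule to vanish on the constant row
\begin{equation}
u_{LR}+2w_{LR}=(m_j,\,m_i,\,-2m_im_j,\,0).
\end{equation}
Its normalization instead gives $\delta m^{(+)}=(m_i^2+m_j^2)/2$.
If $LL$ and $RR$ are also present, (b) implies
$\ell=c_+F^S(m_im_j)+c_-F^P(-m_im_j)$.
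The conditions $U_0=U_1=0$ for $u_{LR}$ read
$c_+(m_i-m_j)^2\pm c_-(m_i+m_j)^2=0$, so that $c_\pm=0$.
Type $RL$ is the mirror image.

Statement (c) makes the expectation expressed in Ref.~\cite{Dr} precise.
All four types occur, for example, in the $Z$ couplings of the type-I seesaw
model.
No spectrum-independent formula covers such couplings, and
Eq.~(\ref{eq:left}) gives the term that is left over.

We now turn to the SM at $\mathcal{O}(\alpha\alpha_s)$.
Take any rule that is gauge independent at one loop, and apply it to the
two-loop self-energy, including counterterm insertions.
Allow in addition any finite sum of one-loop weak functions multiplied by
finite, $\xi_W$-independent factors.
We show that the large-$\xi_W$ expansion of the resulting CKM counterterm
always contains
\begin{equation}
\delta V\supset-\frac{g^2\alpha_s}{64\pi^3m_W^4}\,
\frac{\ln^2\xi_W}{\xi_W}\left[m_u^2,\,Vm_d^2V^\dagger\right]V,
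\label{eq:nogo}
\end{equation}
where $m_u$ and $m_d$ are the diagonal mass matrices.
For two generations this is a nonzero shift of the Cabibbo angle.
Thus no rule remains gauge independent at two loops.

Let $i\ne j$ be up-type quarks and $x=\xi_Wm_W^2$.
To first order in $g^2$, the boson line begins and ends on the open quark line.
The off-diagonal propagator is then
$S_{ij}=\langle S_i[B]\,\Sigma_{ij}[B]\,S_j[B]\rangle$, where the brackets
denote the average over the gluon field $B$,
$S_f[B]=(\notP-m_f)^{-1}$, and $\Pi=p+g_sB$.
The derivation of Eq.~(\ref{eq:master}) is algebraic and remains valid with
$\notp\to\notP$.
Now $K=K_1+m_lK_0$, where $K_r=\int_xR_r$ and
\begin{equation}
R_0=\left[(\notP-\notk)^2-m_l^2\right]^{-1},\qquad R_1=(\notP-\notk)R_0.
\end{equation}
The term with $\mathcal A$ cancels by unitarity.
Since $K_0$ commutes and $K_1$ anticommutes with $\gamma_5$, the rest can be
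written as
\begin{align}
\Sigma^{(x)}_{ij}[B]&=\kappa\sum_lV_{il}V^\dagger_{lj}
\left[(\notP-m_i)\lambda_j+\bar\lambda_i(\notP-m_j)\right],\nonumber\\
\lambda_j&=a_-\left[\tfrac12K_1(\notP+m_j)-m_l^2K_0\right],\nonumber\\
\bar\lambda_i&=\left[\tfrac12(\notP+m_i)K_1-m_l^2K_0\right]a_+,
\end{align}
with $\kappa=g^2/(32\pi^2m_W^2)$.
Consequently,
\begin{equation}
S^{(x)}_{ij}=\kappa\sum_lV_{il}V^\dagger_{lj}
\left\langle\lambda_jS_j[B]+S_i[B]\bar\lambda_i\right\rangle,
\label{eq:Sx}
\end{equation}
and $\lambda_jS_j[B]=a_-\int_x\left(\tfrac12R_1+OS_j[B]\right)$, with
$O=m_jR_1-m_l^2R_0$.

We amputate the full QCD propagators $S_i$ and $S_j$ and subtract the QCD
subdivergences minimally.
Three kinds of $\mathcal{O}(\alpha_s)$ terms arise:
\begin{enumerate}
\item[(i)] Products of a renormalized QCD self-energy and a one-loop weak
function.
These contain at most one power of $\ln x$, as do the additional terms allowed
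above.
\item[(ii)] Gluon corrections to $\langle K_0\rangle$ and $\langle K_1\rangle$.
They change $b_0$ and $b_1$ but not $u_{LL}$ and $w_{LL}$, so the rule
annihilates them by Eq.~(\ref{eq:mom}).
\item[(iii)] Gluon exchange between $O$ and the line $j$, and its mirror image.
\end{enumerate}

At fixed $k$, (iii) is a one-loop vertex graph.
After averaging over the direction of $k$, its expansion at large $\tau=-k^2$
contains powers of $\tau$ multiplied by at most one $\ln\tau$.
Since $\int_xf=-\int_0^\infty d\tau\,\tau f/(\tau+x)$, only the term
$\tau^{-2}\ln\tau$ produces $\ln^2x/x$:
\begin{equation}
\int_x\frac{\ln\tau}{\tau^2}\;\to\;-\frac{\ln^2x}{2x}.
\label{eq:log2}
\end{equation}
The coefficient of this term is a polynomial of dimension four in $\notp$,
$m_j$, and $m_l^2$.
Its $m_l$-independent part cancels by unitarity.
Its $m_l^4$ part combines with the mirror image to a multiple of $w_{LL}$.
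We therefore need only the part proportional to $m_l^2$.

In the large-momentum expansion \cite{Smi}, the coefficient of $\ln\tau$ is
fixed by the logarithmic divergences of three regions of the gluon momentum
$q$.
The region $q\gg k$ gives a multiple of $O$ at $B=0$.
The region in which the internal line $l$ is soft gives a one-propagator
integral of order $m_l^3$ or higher, and so affects only the $m_l^4$ part.
In the region $q\ll k$, $O$ is expanded in $1/k$.
Denoting the angular average by a bar, we have
\begin{equation}
\bar R_0=\frac1{k^2}+\frac{m_l^2-\Omega}{k^4}+\mathcal{O}(k^{-6}),\qquad
\frac{\partial\bar R_1}{\partial m_l^2}=\mathcal{O}(k^{-6}),
\end{equation}
where $\Omega=\notP^2-\Pi^2$ is the chromomagnetic operator.
The $m_l^2/k^4$ term of $\bar O$ is thus $m_l^2\Omega/k^4$.
It vanishes at $B=0$, so that only the region $q\ll k$ contributes.
There, in any covariant gluon gauge,
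\begin{equation}
\langle\Omega S_j[B]\rangle S_j^{-1}
=ig_s^2C_F\int\frac{d^4q}{(2\pi)^4}\,
\frac{\frac12[\gamma^\nu,\notq](\notp+\notq+m_j)\gamma_\nu}
{q^2\,[(p+q)^2-m_j^2]},
\end{equation}
with $C_F=4/3$.
The numerator equals $3q^2+4p\cdot q-\notp\notq-3m_j\notq$.
In units of $i\ln\tau/(16\pi^2)$, the logarithmic parts follow from the
replacements $q^2\to m_j^2$ and $q^\mu\to-p^\mu/2$.
Hence
\begin{equation}
\langle\Omega S_j[B]\rangle S_j^{-1}\;\to\;
-\frac{\alpha_s}{2\pi}\left(2m_j^2-s+m_j\notp\right)\ln\tau.
\end{equation}

Using Eq.~(\ref{eq:log2}) and adding the mirror image, we find that
$\Sigma_{ij}$ contains
$\kappa\,(\alpha_s/4\pi)(\ln^2x/x)\,(Vm_d^2V^\dagger)_{ij}$ times
\begin{align}
&(\notp-m_i)a_-(2m_j^2-s+m_j\notp)
+(2m_i^2-s+m_i\notp)a_+(\notp-m_j)\nonumber\\
&\qquad=2u_{LL}+(2s-m_i^2-m_j^2)\,w_{LL}+(m_j^2-m_i^2)(0,\,0,\,-m_i,\,m_j).
\label{eq:rot}
\end{align}
The rule annihilates the first two terms.
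The last is a constant mass insertion, which the rule must return unchanged.
By Eq.~(\ref{eq:h}),
\begin{equation}
h^L_u\supset\kappa\,\frac{\alpha_s}{4\pi}\,\frac{\ln^2x}{x}
\left[m_u^2,\,Vm_d^2V^\dagger\right].
\end{equation}
The down-type quarks give the same expression with $m_u\leftrightarrow m_d$ and
$V\leftrightarrow V^\dagger$.
The two contributions add in Eq.~(\ref{eq:dV}), which proves
Eq.~(\ref{eq:nogo}).

The last term of Eq.~(\ref{eq:rot}) is a rotation of the left-handed fields.
At this order, a change of gauge can therefore imitate a change of $V$.
The difficulty can be avoided by measuring only the right-handed rotation and
inferring the left-handed one from the structure of the divergences.
Indeed, Eq.~(\ref{eq:Sx}) gives $a_+S^{(x)}_{ij}a_-=0$.
The function $G_{ij}$ defined by $a_+S_{ij}a_-=\notp a_-G_{ij}(s)$ is thus
independent of $\xi_W$ to all orders in $\alpha_s$.

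Write the inverse QCD propagators as $Z_f(s)[\notp-\mu_f(s)]$, and let $m_f$
now denote the pole masses.
We compute $\Sigma_{ij}$ with a diagonal bare mass matrix and without
off-diagonal counterterms.
Then
\begin{equation}
G_{ij}=\frac{\hat C_{ij}}{Z_iZ_j(s-\mu_i^2)(s-\mu_j^2)},\qquad
\hat C_{ij}=\mu_i\mu_j\Sigma^L_{ij}+s\Sigma^R_{ij}+\mu_jA^L_{ij}
+\mu_iA^R_{ij},
\end{equation}
which extends the combination $C$ of Ref.~\cite{EMT}.
The limits of $G_{ij}/G_{ii}$ and $G_{ij}/G_{jj}$ at the respective poles are
\begin{equation}
\rho_{ij}=\left.\frac{\hat C_{ij}}{Z_j(s-\mu_j^2)}\right|_{s=m_i^2},\qquad
\rho'_{ij}=\left.\frac{\hat C_{ij}}{Z_i(s-\mu_i^2)}\right|_{s=m_j^2}.
\end{equation}
For nondegenerate masses away from thresholds, we define the rotations in
Eq.~(\ref{eq:dV}) by
\begin{equation}
h^L=\tfrac12\left(\tilde h-\tilde h^\dagger\right),\qquad
\tilde h_{ij}=\frac12\left(\frac{\bar m_j}{\bar m_i}\,\rho_{ij}
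-\frac{\bar m_i}{\bar m_j}\,\rho'_{ij}\right)\qquad(i\ne j).
\label{eq:two}
\end{equation}
Here $\bar m_i/\bar m_j$ is the ratio of the $\overline{\rm MS}$ masses in QCD,
which equals the ratio of the bare masses.
At one loop $D=0$, and Eq.~(\ref{eq:two}) reproduces the rotation that follows
from Eq.~(\ref{eq:KS}).
Through $\mathcal{O}(\alpha\alpha_s)$ it has the following properties:
\begin{enumerate}
\item It is antihermitian, independent of $\xi_W$, and infrared finite.
The last statement holds because a soft gluon in $\Sigma_{ij}$ meets only one
on-shell line, and $\int d^4q/(q^2\,p\cdot q)$ converges at small $q$.

\item It is independent of the gluon gauge parameter.
At $\mathcal{O}(\alpha_s)$, a change of that parameter adds to every element of
the propagator the same multiple of $\int d^nq\,q^{-4}[S(p+q)-S(p)]$
\cite{LK}.
At order $\alpha_s^0$, the difference $G_{ij}-\rho_{ij}G_{ii}$ is regular at
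$s=m_i^2$, so its variation has no pole there.
The limit $\rho_{ij}$ is therefore unchanged, and likewise $\rho'_{ij}$.

\item It has the correct ultraviolet divergences.
To first order in $g^2$, flavor covariance and power counting allow only the
off-diagonal $\overline{\rm MS}$ counterterm
$\delta m^{(+)}_{ij}=\zeta H_{ij}\bar m_j$.
Here $H=V\bar m_d^2V^\dagger$, $\zeta$ is a flavor-independent series of poles,
and the common QCD mass renormalization has been factored out.
The right-handed field renormalization is diagonal.
Equation~(\ref{eq:h}) gives
\begin{equation}
\bar h^L_{ij}=\zeta H_{ij}\frac{\bar m_i^2+\bar m_j^2}{\bar m_i^2-\bar m_j^2},
\qquad
\bar h^R_{ij}=\zeta H_{ij}\frac{2\bar m_i\bar m_j}{\bar m_i^2-\bar m_j^2}.
\end{equation}
In the $\overline{\rm MS}$ basis, the finite propagator is proportional to
$G_{ij}+\bar h^R_{ij}(G_{jj}-G_{ii})$.
Hence $\rho-\bar h^R$ and $\rho'+\bar h^R$ are finite.
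It follows that, up to finite terms,
$\tilde h_{ij}=\frac12(\bar m_j/\bar m_i+\bar m_i/\bar m_j)\,\bar h^R_{ij}
=\bar h^L_{ij}$.
\end{enumerate}
Equation~(\ref{eq:two}) escapes Eq.~(\ref{eq:nogo}) because it is not a rule:
it does not respond to the last term of Eq.~(\ref{eq:rot}).
We have not studied its behavior for degenerate masses, and we make no claim
about the purely electroweak two-loop terms.

To summarize, we have obtained the following results:
\begin{enumerate}
\item The counterterm (\ref{eq:dm}) is expressed directly in the invariant
self-energy functions, treats all flavors alike, and is hermitian and gauge
independent in every chirally separated theory.
This includes Majorana neutrinos and right-handed currents, for which the
formula of Ref.~\cite{KS} is gauge dependent.
In the SM, its off-diagonal elements have no absorptive parts.
\item Among rules, it cannot be improved at one loop.
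It is the only one when left- and right-handed currents both contribute, and
there is none when they interfere.
\item Every rule acquires the gauge dependence (\ref{eq:nogo}) in the SM at
$\mathcal{O}(\alpha\alpha_s)$.
\item Equation~(\ref{eq:two}) extends the CKM counterterm of Ref.~\cite{KS} to
that order, in terms of self-energy functions, while preserving unitarity and
gauge independence.
\end{enumerate}

\end{document}
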